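\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{clm}{Claim}

\title{On amenability and Lascar diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Amenable theory, $G$-compactness, Lascar diameter}
\subjclass[2020]{03C45, 43A07}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Hrushovski, Krupi\'nski and Pillay that amenable first order theories are $G$-compact. It uses only compactness and finite additivity of an invariant measure.

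The same proof lowers their bound on the diameters of Lascar strong types from $4$ to $2$, which is optimal, and it applies to a single amenable type in an arbitrary theory. This answers the questions at the end of their paper.
\end{abstract}

\maketitle

\section{Introduction}

We study Lascar strong types in the presence of an invariant Keisler measure. Let $T$ be a complete theory with monster model $\C$. Following Hrushovski, Krupi\'nski and Pillay \cite{HKP}, a type $p\in S(\emptyset)$ is called {\em amenable} if it extends to an $\aut(\C)$-invariant Keisler measure, and $T$ is called {\em amenable} if all such types are.

The theory $T$ is {\em $G$-compact} when its Lascar and Kim-Pillay strong types agree or, equivalently, when its Lascar Galois group is Hausdorff. Two tuples with the same Lascar strong type are joined by a finite chain in which consecutive terms have the same type over a model, and $G$-compactness follows once the length of such chains can be bounded. The main theorem of \cite{HKP} (Theorems 1.1 and 5.1 there) is the following statement with $4$ in place of $2$.

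\begin{thm}\label{main}
An amenable theory is $G$-compact, and all its Lascar strong types over $\emptyset$ have diameter at most $2$.
\end{thm}

Before \cite{HKP}, $G$-compactness was known under NIP \cite{HrPi}, and for $\omega$-categorical structures with amenable automorphism group \cite{KrPi}. The proof in \cite{HKP} is the only earlier proof of the general case that we know of. It applies a stabilizer theorem \cite[Corollary 2.12]{HKP1} inside $\aut(\C)$, develops a calculus of relatively type-definable sets of automorphisms, and iterates the stabilizer theorem to produce subgroups of bounded index. A second argument, through stability in continuous logic, gives the bound $2$ when the measures are $\emptyset$-definable \cite[Proposition 4.11]{HKP}.

Our proof uses none of these tools. We first fix a chain, of length $n$ say, and only then choose a definable set of positive measure which is extremal up to an error small compared with $1/n$. Each link of the chain moves this set very little, so the set meets its image under the whole chain. This yields a chain of length $2$. No subgroup has to be constructed, so it does not matter whether the measure is definable.

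The extremal choice is an adaptation of an idea of Sanders \cite{Sa}, which also underlies the stabilizer theorems of Massicot and Wagner \cite{MaWa} and of \cite{HKP1}. There one nearly minimizes the measure of a product set $YA$ over suitably large sets $Y$. Here we nearly maximize the measure of a set which lies, up to null sets, in the neighborhood of every point of $Y$, and $Y$ need only have positive measure. The two auxiliary lemmas also use familiar devices. Lemma \ref{clique} is a greedy argument of Ramsey type, suggested by the treatment of $\Delta^*$-sets of integers in \cite{BFW}. Lemma \ref{cover} is a form of Ruzsa's covering argument \cite{Ru}.

Only the type of the tuples being compared has to be amenable. So we also get a positive answer to \cite[Question 5.14]{HKP}, which asks for a local version of the theorem (see Theorem \ref{local} and Corollary \ref{localKP}). The last paragraph of \cite{HKP} asks whether $4$ can be lowered, and Example \ref{sharp} shows that $2$ is the best possible bound.

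\section{Preliminaries on strong types}

The material in this section is standard; see \cite{CLPZ}, \cite{LaPi} or \cite{Zi}.

The model $\C$ is $\kappa$-saturated and strongly $\kappa$-homogeneous for a strong limit cardinal $\kappa>|T|$. The words {\em small} and {\em bounded} mean of size less than $\kappa$. Tuples have small, possibly infinite, length. Definable sets may involve parameters. A {\em conjugate} of an object is its image under an element of $\aut(\C)$, and {\em invariant} means $\aut(\C)$-invariant.

On the tuples corresponding to given variables $\bar x$, let $E_L$ be the finest invariant equivalence relation with boundedly many classes, and $E_{KP}$ the finest such relation which is type-definable over $\emptyset$. Their classes are the {\em Lascar} and the {\em Kim-Pillay strong types}. Thus $E_L\subseteq E_{KP}$, and $T$ is {\em $G$-compact} if equality holds for every $\bar x$.

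Equivalently, $E_L$ is the transitive closure of the relation of having the same type over some small model \cite[Proposition 5.4]{KiPi}. As in \cite{HKP}, the {\em Lascar distance} $d_L(\bar a,\bar b)$ is the least number of steps of this relation leading from $\bar a$ to $\bar b$, and diameters refer to $d_L$.

Fix once and for all a small $\aleph_0$-saturated model $M\prec\C$. Write $\bar a\sim\bar b$ if $\bar a\equiv_N\bar b$ for some conjugate $N$ of $M$. This relation is symmetric and implies $d_L(\bar a,\bar b)\leq 1$. If $r(\bar z)$ is the type over $\emptyset$ of an enumeration of $M$, then
$$\bar x\sim\bar y\iff(\exists\bar z)\,\bigl(r(\bar z)\wedge \bar x\bar z\equiv\bar y\bar z\bigr).$$
Hence, by compactness, $\sim$ is defined by a partial type $\Lambda(\bar x,\bar y)$ over $\emptyset$, which we take to be closed under conjunction.

\begin{rem}\label{basic}
(i) If $\bar a\,E_L\,\bar b$, then $\bar b=\sigma_1\cdots\sigma_n(\bar a)$ for some automorphisms $\sigma_i$, each fixing a conjugate of $M$ pointwise.

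(ii) If $\psi\in\Lambda$, then there is no sequence $(\bar c_i)_{i<\omega}$ with $\models\neg\psi(\bar c_j,\bar c_i)$ for all $i<j$.
\end{rem}

\begin{proof}
(i) The products $\sigma_1\cdots\sigma_n$ of this kind form a normal subgroup of $\aut(\C)$ containing $\aut(\C/M)$. Its orbit equivalence relation is therefore invariant and has at most $|S_{\bar x}(M)|$ classes, so it contains $E_L$.

(ii) Otherwise, compactness gives such a sequence of length $|S_{\bar x}(M)|^+$. Two of its terms have the same type over $M$, so they satisfy $\psi$ in both orders, a contradiction.
\end{proof}

\section{Amenable types: definitions and two lemmas}

By a {\em Keisler measure} in variables $\bar x$ we mean a finitely additive probability measure on the definable subsets of $\C^{\bar x}$. We identify formulas with the sets they define.

\begin{dfn}[\cite{HKP}]
A type $p(\bar x)\in S(\emptyset)$ is {\em amenable} if some invariant Keisler measure {\em extends} $p$, i.e. gives measure $1$ to each formula of $p$. The theory $T$ is {\em amenable} if every complete type over $\emptyset$ is amenable.
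\end{dfn}

One may equally ask for an invariant Borel probability measure on the space of global extensions of $p$. Its values on clopen sets give a Keisler measure as above, and these values are all we use.

From now on, $\mu$ is an invariant Keisler measure in variables $\bar x$.

\begin{lem}\label{clique}
For every $\psi\in\Lambda$ there is a definable set $X$ such that $\mu(X)>0$ and $\mu(X\setminus\psi(\C,\bar c))=0$ for all $\bar c\in X$.
\end{lem}

\begin{proof}
Suppose not. Starting from $X_0:=\C^{\bar x}$, we can then recursively choose $\bar c_i\in X_i$ so that $X_{i+1}:=X_i\setminus\psi(\C,\bar c_i)$ still has positive measure. The sequence $(\bar c_i)_{i<\omega}$ contradicts Remark \ref{basic}(ii).
\end{proof}

\begin{lem}\label{cover}
Let $X,Y$ be definable sets with $\mu(Y)>0$, and let $N$ be a conjugate of $M$. Then the pair $(X,Y)$ has a conjugate $(X',Y')$ which is defined over $N$ and satisfies $\mu(Y\cap Y')>0$.
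\end{lem}

\begin{proof}
Take conjugates $(X_1,Y_1),\dots,(X_k,Y_k)$ of $(X,Y)$ with $\mu(Y_i\cap Y_j)=0$ for $i\ne j$, and with $k$ as large as possible. There is a largest such $k$, since $k\mu(Y)\leq 1$. These sets involve finitely many parameters, and $N$ is $\aleph_0$-saturated. So, after applying one automorphism to the whole list, we may assume that they are all defined over $N$. By maximality of $k$, the pair $(X,Y)$ cannot be appended to the list. Hence $\mu(Y\cap Y_i)>0$ for some $i$.
\end{proof}

\section{Amenability implies $G$-compactness: the optimal bound}

Theorem \ref{main} will follow at once from the next statement, in which $T$ is arbitrary.

\begin{thm}\label{local}
If $\tp(\bar a/\emptyset)$ is amenable and $\bar a\,E_L\,\bar b$, then $\bar a\sim\bar c\sim\bar b$ for some $\bar c$. In particular, $d_L(\bar a,\bar b)\leq 2$.
\end{thm}

\begin{proof}
Let $\mu$ be an invariant Keisler measure extending $p:=\tp(\bar a/\emptyset)$. We must realize $\Lambda(\bar x,\bar a)\cup\Lambda(\bar x,\bar b)$. By compactness, it is enough to fix $\psi\in\Lambda$ and show that
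\begin{equation}\tag{$*$}
\mu\bigl(\psi(\C,\bar a)\cap\psi(\C,\bar b)\bigr)>0.
\end{equation}
Write $\bar b=\sigma(\bar a)$, with $\sigma=\sigma_1\cdots\sigma_n$ as in Remark \ref{basic}(i).

Call a pair $(X,Y)$ of definable sets {\em good} if
$$\mu(Y)>0\quad\text{and}\quad\mu(X\setminus\psi(\C,\bar c))=0\ \text{ for all }\bar c\in Y.$$
Conjugates of good pairs are good, as $\mu$ is invariant and $\psi$ has no parameters. Put
$$s:=\sup\{\mu(X):(X,Y)\text{ is good}\},\qquad\varepsilon:=\frac{s}{2n+1}.$$
Lemma \ref{clique} provides a good pair of the form $(X,X)$, so $s>0$. Choose a good pair $(X,Y)$ with $\mu(X)>s-\varepsilon$. Having positive measure, $Y$ meets every formula of $p$, and so contains a realization of $p$. Replacing $(X,Y)$ by a conjugate, we may assume that $\bar a\in Y$.

\begin{clm}
$\mu(X\setminus\sigma_iX)<2\varepsilon$ for each $i$.
\end{clm}

\begin{proof}[Proof of the claim]
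Apply Lemma \ref{cover} to a conjugate of $M$ fixed pointwise by $\sigma_i$. We get a conjugate $(X',Y')$ of $(X,Y)$ with $\sigma_iX'=X'$ and $\mu(Y\cap Y')>0$. Then $(X\cup X',Y\cap Y')$ is good, so $\mu(X\cup X')\leq s$. Since $\mu(X)=\mu(X')>s-\varepsilon$, both $X\setminus X'$ and $X'\setminus X$ have measure less than $\varepsilon$. So does $X'\setminus\sigma_iX=\sigma_i(X'\setminus X)$. The claim follows, because $X\setminus\sigma_iX\subseteq(X\setminus X')\cup(X'\setminus\sigma_iX)$.
\end{proof}

For any automorphisms $\rho,\tau$, invariance of $\mu$ gives
$$\mu(X\setminus\rho\tau X)\leq\mu(X\setminus\rho X)+\mu(\rho X\setminus\rho\tau X)=\mu(X\setminus\rho X)+\mu(X\setminus\tau X).$$
So the claim yields $\mu(X\setminus\sigma X)\leq 2n\varepsilon$, and therefore
$$\mu(X\cap\sigma X)>s-\varepsilon-2n\varepsilon=0.$$
As $\bar a\in Y$, the set $X$ is contained in $\psi(\C,\bar a)$ up to a null set. Hence $\sigma X$ is contained in $\psi(\C,\bar b)$ up to a null set, and $(*)$ follows.
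\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $T$ is amenable, Theorem \ref{local} applies to all tuples. This gives the bound on the diameters. It also shows that $E_L$ is defined by $(\exists\bar z)(\bar x\sim\bar z\wedge\bar z\sim\bar y)$, which is a type-definable condition over $\emptyset$. Thus $E_L=E_{KP}$.
\end{proof}

We finish with two complements. The first completes the answer to \cite[Question 5.14]{HKP}. Its deduction from Theorem \ref{local} is standard (compare \cite[Lemma 4.18]{LaPi}).

\begin{cor}\label{localKP}
If $p\in S(\emptyset)$ is amenable, then $E_L$ and $E_{KP}$ agree on $p(\C)$.
\end{cor}

\begin{proof}
Let $(\bar a_i)_{i\in I}$ be representatives of the boundedly many $E_L$-classes in $p(\C)$. Let $G$ be the kernel of the action of $\aut(\C)$ on these classes, and $F$ the orbit equivalence relation of $G$ on $\C^{\bar x}$. Since $G$ is normal and contains $\aut(\C/M)$, the relation $F$ is invariant and has boundedly many classes. By Theorem \ref{local},
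$$\bar x\,F\,\bar y\iff(\exists(\bar z_i)_{i\in I})\Bigl(\bar x(\bar a_i)_{i\in I}\equiv\bar y(\bar z_i)_{i\in I}\wedge\bigwedge_{i\in I}(\exists\bar w)(\bar a_i\sim\bar w\sim\bar z_i)\Bigr).$$
So $F$ is type-definable and, being invariant, type-definable over $\emptyset$. Hence $E_{KP}\subseteq F$. On $p(\C)$, the relation $F$ is contained in $E_L$ by the choice of $G$.
\end{proof}

The second shows that the bound in Theorem \ref{main} is attained, even by an $\omega$-categorical theory.

\begin{ex}\label{sharp}
Consider structures with two sorts $P$ and $Q$, an involution $f$ of $P$ without fixed points, and a relation $R\subseteq Q\times P$ such that each element of $Q$ is related to exactly one member of each $f$-orbit. The finite ones form a Fra\"{i}ss\'{e} class. The theory $T$ of its limit is amenable, and $d_L(a,f(a))=2$ for every $a\in P(\C)$.
\end{ex}

\begin{proof}
To amalgamate, take the disjoint union over the base and make the missing choices for $R$ arbitrarily. The class is uniformly locally finite in a finite language. So $T$ is $\omega$-categorical with quantifier elimination, and every structure of the kind described embeds in a model of $T$.

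Let $p\in S(\emptyset)$, and let $D$ be a copy, disjoint from $\C$, of the structure generated by a realization of $p$. Extend $R$ to $\C\sqcup D$ at random: for each element of $Q$ on one side and each $f$-orbit on the other, toss an independent fair coin to select the related member of the orbit. By quantifier elimination, each outcome determines a global extension of $p$, and whether it contains a given formula depends on finitely many tosses. The probabilities of these events form an invariant Keisler measure extending $p$. So $T$ is amenable.

Every model contains some $u\in Q$, and $R(u,x)$ separates $a$ from $f(a)$. Hence $d_L(a,f(a))>1$. On the other hand, there are two distinct elements of $P(\C)$ with the same type over $M$, and by what was just said they lie in different $f$-orbits. By quantifier elimination, all pairs of elements from different $f$-orbits are conjugate, so all of them are at distance $1$. Passing through any $c\in P(\C)\setminus\{a,f(a)\}$, we get $d_L(a,f(a))=2$.
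\end{proof}

\begin{thebibliography}{99}

\bibitem{BFW} V. Bergelson, H. Furstenberg, B. Weiss, {\em Piecewise-Bohr sets of integers and combinatorial number theory}, in: Topics in Discrete Mathematics, Algorithms Combin. 26, Springer, 2006, 13--37.

\bibitem{CLPZ} E. Casanovas, D. Lascar, A. Pillay, M. Ziegler, {\em Galois groups of first order theories}, J. Math. Log. 1 (2001), 305--319.

\bibitem{HKP1} E. Hrushovski, K. Krupi\'nski, A. Pillay, {\em Amenability, connected components, and definable actions}, Selecta Math. (N.S.) 28 (2022), article 16.

\bibitem{HKP} E. Hrushovski, K. Krupi\'nski, A. Pillay, {\em On first order amenability}, arXiv:2004.08306. (Cited in the numbering in which the introduction is Section 1.)

\bibitem{HrPi} E. Hrushovski, A. Pillay, {\em On NIP and invariant measures}, J. Eur. Math. Soc. 13 (2011), 1005--1061.

\bibitem{KiPi} B. Kim, A. Pillay, {\em Simple theories}, Ann. Pure Appl. Logic 88 (1997), 149--164.

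\bibitem{KrPi} K. Krupi\'nski, A. Pillay, {\em Amenability, definable groups, and automorphism groups}, Adv. Math. 345 (2019), 1253--1299.

\bibitem{LaPi} D. Lascar, A. Pillay, {\em Hyperimaginaries and automorphism groups}, J. Symbolic Logic 66 (2001), 127--143.

\bibitem{MaWa} J.-C. Massicot, F. O. Wagner, {\em Approximate subgroups}, J. \'Ec. polytech. Math. 2 (2015), 55--63.

\bibitem{Ru} I. Z. Ruzsa, {\em An analog of Freiman's theorem in groups}, Ast\'erisque 258 (1999), 323--326.

\bibitem{Sa} T. Sanders, {\em On a nonabelian Balog--Szemer\'edi-type lemma}, J. Aust. Math. Soc. 89 (2010), 127--132.

\bibitem{Zi} M. Ziegler, {\em Introduction to the Lascar group}, in: Tits Buildings and the Model Theory of Groups, London Math. Soc. Lecture Note Ser. 291, Cambridge Univ. Press, 2002, 279--298.

\end{thebibliography}

\end{document}
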